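\documentclass{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\set}[2]{\{#1\mid\,#2\}}

\begin{document}
\title[Reachability for Nonconvex Hamilton-Jacobi Equations]
{Coverings, tilings, and undecidability of reachability for
nonconvex Hamilton-Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problem of finding an initial datum from which the
viscosity solution of $u_t+H(Du)=0$ reaches a given target at a given
time. When $H$ is convex, one backward and one forward evolution tell
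whether there is one. We show that without convexity there is no
effective criterion. For an explicit coercive Hamiltonian in the plane,
arbitrarily close to the $\ell^1$ norm, the reachability of periodic
piecewise affine targets is undecidable, and it is NP-hard for targets
with finitely many pieces. Reachability is not a local property, and a
reachable periodic target may have no periodic, or no computable,
initial datum. The distance to the reachable set is uncomputable, even
for some real analytic Hamiltonians.
\end{abstract}
\maketitle

\section{Introduction}
Let $H:\R^n\to\R$ be continuous. If $f:\R^n\to\R$ is uniformly
continuous, we denote by $S_tf$ the value at time $t$ of the viscosity
solution of
\begin{equation}\label{hj}
u_t+H(Du)=0,\qquad u(\cdot,0)=f\;.
\end{equation}
Given a horizon $T>0$ and a {\em target} $g$, we are interested in the
inverse design problem:
\[
(\sP):\qquad \text{Find $f$ such that } S_Tf=g\;.
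\]
The target is {\em reachable} when $(\sP)$ has a solution. Since shocks
erase information, many targets are not reachable, and one would like to
recognise those that are.

When $H$ is convex, this question is well understood. By the Hopf-Lax
formula, $S_T$ is, up to a sign, a Moreau conjugacy, and $g$ is reachable
if, and only if, it is recovered by solving~\eqref{hj} backward and then
forward in time. Such solutions were studied by Barron, Cannarsa, Jensen,
and Sinestrari~\cite{BCJS}. The reachable targets and their initial data
were described by Colombo and Perrollaz~\cite{CP} in dimension one, and by
Esteve and Zuazua~\cite{EZ} in any dimension. Esteve-Yag\"ue and
Zuazua~\cite{EZ2} characterised the reachable targets for nonsmooth convex
Hamiltonians, such as norms. Their work is the closest to ours. In the
language of Galois connections, reachability means that certain contact
sets cover the space, see Akian, Gaubert, and Kolokoltsov~\cite{AGK}.

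These results leave open the case of a nonconvex Hamiltonian, which is
that of differential games. In dimension one, where $u_x$ solves a scalar
conservation law, Andreianov, Donadello, and Marson~\cite{ADM} studied the
attainable profiles for a flux with one inflection point. To our
knowledge, neither a characterisation nor an obstruction to one was known
in higher dimension.

We show here that the problem of finding an effective characterisation has
a negative answer, already in the plane. We work with the Hamiltonian
\begin{equation}\label{ham}
H(p)=|p_1|+|p_2|+\kappa\beta(p),\qquad
\beta(p)=\bigl(\min(|p_1|,|p_2|,1-|p_1|-|p_2|)\bigr)_+\;,
\end{equation}
where $\kappa\in(0,1/10]$ is any fixed rational number. It is piecewise
affine, it equals the $\ell^1$ norm outside the unit ball of this norm, and
it differs from it by at most $\kappa/3$. We prove that no algorithm, and
no local test, recognises the reachable targets. The precise statements
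are in Section~\ref{sec-results}.

The proof starts from the covering description of the convex case. As $H$
lies between two nearby norms, the sublevel sets of a reachable target must
still be covered by squares centred at points where $f$ is small. The term
$\kappa\beta$ adds a condition of the opposite kind: certain triples of
squares cannot be used together (Section~\ref{sec-poly}). The two
conditions suffice to express Boolean clauses (Section~\ref{sec-layout}),
and thereby tilings of the plane (Section~\ref{sec-algo}).

The combinatorial part follows established patterns. Chains of squares
carry truth values in the work of Fowler, Paterson, and
Tanimoto~\cite{FPT}, and our allocations are a form of the constraint logic
of Hearn and Demaine~\cite{HD}. Kari~\cite{Kari} used tilings to show that
the surjectivity of planar cellular automata is undecidable.

\section{Reachable Targets}\label{sec-results}
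\subsection{Viscosity Solutions and the Convex Case}
From now on $n=2$. We denote by $\|\cdot\|$ the sup norm of $\R^2$, by
$Q=[-1,1]^2$ its unit ball, and by $d_A$ the distance to a set $A$ for this
norm. Distances refer to this norm unless we say otherwise. We write
$|\cdot|_1$ and $|\cdot|_2$ for the $\ell^1$ and Euclidean norms.

We use the following standard facts, see~\cite{CL83,CL86,BCD}.
\begin{itemize}
\item[(V1)] For a continuous Hamiltonian and a uniformly continuous datum,
\eqref{hj} has a unique viscosity solution that is uniformly continuous
on bounded time intervals. If $H\leq H'+\gamma$, the corresponding
semigroups satisfy $S'_tf\leq S_tf+\gamma t$.
\item[(V2)] If $H$ is the support function of a compact convex set $K=-K$,
then $S_tf(x)=\min_{x+tK}f$.
\item[(V3)] Assume that $H$ is $2$-Lipschitz for $|\cdot|_2$. Let $u$ be a
subsolution and $w$ a supersolution in the cone
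$\set{(y,t)}{t_0<t<t_1,\ |y-x|_2<2(t_1-t)}$, both continuous on its
closure. If $u\leq w$ on the base $t=t_0$, then $u(x,t_1)\leq w(x,t_1)$.
\end{itemize}
The Hamiltonian~\eqref{ham} is $2$-Lipschitz for $|\cdot|_2$, and
\begin{equation}\label{bounds}
|p|_1\leq H(p)\leq|p|_1+\kappa|p_i|\quad(i=1,2),\qquad
|p|_1\leq1\implies H(p)\leq1\;.
\end{equation}

We define the {\em defect} of a target by
$\Delta(g)=\inf_f\|S_Tf-g\|_\infty$. For comparison, consider the convex
case $\kappa=0$, and set $S_T^-g(y)=\max_{y+TQ}g$. Then $S_Tf\geq g$ is
equivalent to $f\geq S_T^-g$, so that $S_TS_T^-g$ is the least reachable
function above $g$. It follows that
\[
\Delta(g)=\tfrac12\,\|S_TS_T^-g-g\|_\infty\;,
\]
and that $g$ is reachable if, and only if, $S_TS_T^-g=g$. This test is
local, it is effective for piecewise affine targets, and the datum $S_T^-g$
has all the periods of $g$.

\subsection{Statement of the Main Results}
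A target is {\em piecewise affine} if it is continuous, and affine with
rational coefficients on each polygon of a locally finite subdivision of
the plane into rational polygons. It is {\em periodic} if it is invariant
by $N\Z^2$ for some integer $N\geq1$. A piecewise affine target which is
periodic, or which has finitely many pieces, is given by a finite list of
rational numbers. A continuous function is {\em computable} if an algorithm
evaluates it at any rational point with any prescribed accuracy.

The following theorems are proved in Section~\ref{sec-algo}.

\begin{theorem}\label{main}
Let $H$ be given by~\eqref{ham}, and let $T=3$.
\begin{enumerate}
\item\label{m1} No algorithm decides whether a periodic piecewise affine
target is reachable.
\item\label{m2} Deciding whether a piecewise affine target with finitely
many pieces is reachable is NP-hard.
\item\label{m3} Some reachable periodic piecewise affine target is not
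reached from any datum having a nonzero period.
\item\label{m4} Some reachable periodic piecewise affine target is not
reached from any computable datum.
\item\label{m5} For every $R>0$, there is a piecewise affine target which is
not reachable, although on each disc of radius $R$ it coincides with a
reachable target.
\end{enumerate}
\end{theorem}

The obstruction survives approximation, both of the target and of the
Hamiltonian.

\begin{theorem}\label{robust}
Let $T=3$, and let $\tilde H$ be a continuous Hamiltonian at uniform
distance at most $\kappa/4000$ from~\eqref{ham}. No algorithm computes,
with error at most $\kappa/2000$, the defect for $\tilde H$ of periodic
piecewise affine targets. This applies in particular to the convolution
of~\eqref{ham} with a narrow Gaussian, which is real analytic.
\end{theorem}

\begin{remark}
Equation~\eqref{hj} is invariant under
$u\mapsto\lambda u(\cdot/\lambda,\cdot/\lambda)$. Hence Theorem~\ref{main}
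holds for every rational $T>0$. We do not settle the case of dimension one.
For smooth Hamiltonians, our result concerns the defect, and not exact
reachability.
\end{remark}

\section{Targets Associated to Polyominoes}\label{sec-poly}
\subsection{Statement of the Covering and Exclusion Conditions}
In the sequel $H$ is given by~\eqref{ham}, $T=3$, and
\[
\delta=\kappa/80,\qquad \eta=\delta/2,\qquad \eps=\delta/4\;.
\]
A {\em cell} is a closed unit square with vertices in $\Z^2$, and a
{\em polyomino} is a nonempty, possibly infinite, union of cells. Let
$G\subset G'$ be two polyominoes. To $z\in\Z^2$ and $\sigma\in\{\pm1\}^2$ we
attach the {\em local coordinates} $\xi_i=\sigma_i(x_i-z_i)$.

\begin{definition}
The pair $(z,\sigma)$ is an {\em active corner} if, in local coordinates,
the cells $[-1,0]\times[0,1]$ and $[0,1]\times[-1,0]$ are included in $G$,
and the cell $[0,1]^2$ is included in $G'$ but not in $G$. Its
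{\em quarter} is the square $[0,1/2]^2$.
\end{definition}

The {\em target of $(G,G')$} is the function
\begin{subequations}\label{target}
\begin{align}
g&=\min\bigl(d_G,\max(d_{G'},\delta)\bigr)
&&\text{outside the quarters,}\label{t1}\\
g&=\min\Bigl(\xi_1,\xi_2,\delta,
\frac{\xi_1+\xi_2+(1-\kappa)\delta}{3}\Bigr)
&&\text{on each quarter.}\label{t2}
\end{align}
\end{subequations}
On a quarter, \eqref{t1} would give $\min(\xi_1,\xi_2,\delta)$. The last
term of~\eqref{t2} is the mean of the first three minus $\kappa\delta/3$.
So it attains the minimum only if $|\xi_i-\delta|\leq\kappa\delta$ for
$i=1,2$, and its value is then at least $(1-\kappa)\delta$. Therefore $g$
is piecewise affine, its zero set is $G$, and
\begin{equation}\label{levels}
g\leq\delta\text{ on }G',\qquad
g(x)\leq\eta\implies d_G(x)\leq\eta,\qquad
d_{G'}\leq g\;.
\end{equation}

We first give a way to reach $g$. Let $A,B\subset\Z^2$ be such that
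\begin{equation}\label{cover}
A+3Q=G,\qquad (A\cup B)+3Q=G'\;.
\end{equation}
We call $x\in\R^2$ a {\em conflict point} if there are $\rho\in(0,3]$ and
$a,a'\in A$ such that
\begin{equation}\label{conflict}
d_B(x)<d_A(x)=\rho,\quad
|x_1-a_1|=\rho>|x_2-a_2|,\quad
|x_2-a'_2|=\rho>|x_1-a'_1|\;.
\end{equation}

\begin{proposition}\label{suff}
Assume~\eqref{cover}, and let $f=\min(d_A,\max(d_B,\delta))$. Then
$S_3f=g$ at every point whose Euclidean distance to the set of conflict
points exceeds $6$. In particular, $g$ is reachable if there is no conflict
point.
\end{proposition}

We next give necessary conditions. In the two following lemmas, $f$ is any
uniformly continuous function such that
\begin{equation}\label{approx}
\|S_3f-g\|_\infty\leq\eps\;,
\end{equation}
and we set $E=\{f\leq\eps\}$ and $E'=\{f\leq\delta+\eps\}$. The first lemma
adapts the covering argument of the convex case~\cite{AGK}: the target
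bounds the datum from below, and each of its values must be attained from
some point allowed by this bound.

\begin{lemma}[Covering]\label{lem-cover}
Let $(F,C,\theta)$ be either $(E,G,\eta)$ or $(E',G',3\eta)$.
\begin{enumerate}
\item If $y\in F$, then $y+(3-\theta)Q\subset C$.
\item Let $w\in C$ be such that the open rectangle $w+(-1,1)\times(0,1)$
does not meet $C$. Then there is $y\in F$ such that $f(y)\leq S_3f(w)$ and
\[
|y_1-w_1|\leq3.3,\qquad w_2-3\leq y_2\leq w_2-3+\theta\;.
\]
\end{enumerate}
The same holds after any symmetry of the square.
\end{lemma}

\begin{lemma}[Exclusion]\label{lem-excl}
At an active corner, there are no points $a,a'\in E$ and $b\in E'$ whose
local coordinates satisfy
\begin{equation}\label{triple}
|a_1+3|\leq\eta,\ \ |a_2|\leq2.4,\qquad
|a'_2+3|\leq\eta,\ \ |a'_1|\leq2.4,\qquad \|b\|\leq2.4\;.
\end{equation}
\end{lemma}

\subsection{Proof of Proposition~\ref{suff}}
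For $0\leq t\leq3$, let
\[
v(x,t)=\min_{x+tQ}f=\min\bigl((d_A(x)-t)_+,\max(d_B(x)-t,\delta)\bigr)\;.
\]
By~(V2), $v$ solves the equation with Hamiltonian $|\cdot|_1$.
By~\eqref{cover}, $v(\cdot,3)$ is the function~\eqref{t1} on the whole
plane.

Set $s=t+\delta-3$. On the quarter of an active corner, we have
$d_A=3+\min(\xi_1,\xi_2)$ and $d_B\leq3$. So, when $s>0$,
\begin{equation}\label{vloc}
v=\delta+\min(\xi_1-s,\xi_2-s,0)\quad\text{on the quarter.}
\end{equation}
There, and for $s>0$ only, we replace $v$ by $\min(v,\psi)$, where
\[
\psi=\delta+\tfrac13\bigl(\xi_1+\xi_2-(2+\kappa)s\bigr)\;.
\]
Let $u$ be the resulting function. Let $Z$ be the set of points $(x,t)$ such
that $s>0$, $x$ is in a quarter, and $\psi\leq v$. On $Z$ we have
$|\xi_i-s|\leq\kappa s$, so $x$ is interior to the quarter. Thus $u$ is
continuous, $u(\cdot,0)=f$, and $u(\cdot,3)=g$. By~(V3), it is enough to
show that $u$ satisfies the viscosity inequalities at every $(x,t)$ such
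that $0<t<3$ and $x$ is not a conflict point.

{\em Supersolution.} The function $v$ is a supersolution because
$H\geq|\cdot|_1$. The function $\psi$ is a classical solution because
$H(\sigma/3)=(2+\kappa)/3$. If $u(x,t)=v(x,t)$, a test function touching
$u$ from below at $(x,t)$ also touches $v$ from below. Otherwise, $u=\psi$
near $(x,t)$.

{\em Subsolution on $Z$.} Let $(p,q)$ be a supergradient of $u$ at $(x,t)$,
where $q$ is the time component. Near this point, $u$ is the minimum of
$\psi$ and of the three affine functions in~\eqref{vloc}. Hence $(p,q)$ is a
convex combination of the gradients of those which attain the minimum. Let
$\lambda,\mu_1,\mu_2,\mu_0$ be the respective weights. The three functions
in~\eqref{vloc} cannot all attain the minimum, since $\psi$ is less than
their mean. So $\min(\mu_0,\mu_1,\mu_2)=0$. Now
\[
|p_i|=\mu_i+\lambda/3,\qquad 1-|p|_1=\mu_0+\lambda/3\;.
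\]
Therefore $\beta(p)=\lambda/3$, and
$H(p)=\mu_1+\mu_2+(2+\kappa)\lambda/3=-q$.

{\em Subsolution outside $Z$.} Here $u=v$ at all the points $(x',t')$ near
$(x,t)$ with $t'\leq t$, and we shall only use such points. Let $(p,q)$ be a
supergradient. For $w\in Q$ and small $h>0$, we have
$v(x-hw,t-h)\geq v(x,t)$. This gives $q+|p|_1\leq0$, which settles the case
$\beta(p)=0$.

Assume that $\beta(p)>0$. Then $p_1p_2\neq0$, and $H(p)\leq1$
by~\eqref{bounds}. Since $p\neq0$, the point $x$ does not minimise
$v(\cdot,t)$, and so $v(x,t)>0$. Let $\rho=t+\delta$. If $d_A(x)<\rho$ or
$d_B(x)\geq\rho$, then $v(x,t-h)=v(x,t)+h$ for small $h>0$. In that case
$q\leq-1\leq-H(p)$, as required.

It remains to rule out $d_B(x)<\rho\leq d_A(x)$. In this case
$v(\cdot,t)=\min(d_A-t,\delta)$ near $x$, and $v(x,t)=\delta$. Let $\sigma$
be the vector of the signs of $p$, and let $e_1,e_2$ be the canonical basis.
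Since $p$ is a supergradient, $d_A(x-h\sigma_ie_i)<\rho$ for small $h>0$ and
$i=1,2$. As $A$ is discrete, it follows that $d_A(x)=\rho$, and that there
are $a,a'\in A$ with
\[
\sigma_1(x_1-a_1)=\rho>|x_2-a_2|,\qquad
\sigma_2(x_2-a'_2)=\rho>|x_1-a'_1|\;.
\]
If $\rho\leq3$, then $x$ is a conflict point, which is excluded.

If $\rho>3$, then $\rho=3+s$ with $0<s<\delta$. The point
$z=x-s\sigma=(a_1+3\sigma_1,a'_2+3\sigma_2)$ is in $\Z^2$. In the local
coordinates of $(z,\sigma)$, we have $x=(s,s)$. Since $d_G(x)=s$, the cell
$[0,1]^2$ is not included in $G$. The square $a+3Q$ contains $(0,s)$ and the
square $a'+3Q$ contains $(s,0)$, so the two adjacent cells are included in
$G$. Since $d_B(x)<3+s$, the set $B+3Q$ meets the interior of $[0,1]^2$, so
this cell is included in $G'$. Thus $(z,\sigma)$ is an active corner. But
$\psi(x,t)=\delta-\kappa s/3<v(x,t)$, which contradicts $(x,t)\notin Z$.
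\qed

\subsection{Proofs of the Necessary Conditions}
By~\eqref{bounds}, (V1), and (V2), we have, for $t\geq0$,
\begin{equation}\label{sandwich}
\min_{x+tK}f\leq S_tf(x)\leq\min_{x+tQ}f,\qquad
K=[-1-\kappa,1+\kappa]\times[-1,1]\;.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem-cover}]
(1) Let $y\in F$. By~\eqref{approx} and~\eqref{sandwich}, $g\leq\theta$ on
$y+3Q$, since $2\eps=\eta$ and $\delta+2\eps=3\eta$. By~\eqref{levels},
$y+3Q\subset C+\theta Q$. Let $x\in y+(3-\theta)Q$. Move each noninteger
coordinate of $x$ by at most $\theta$, inside its unit interval, so that its
distance to $\Z$ exceeds $\theta$. We obtain a point $x'\in y+3Q$ such that
every cell meeting $x'+\theta Q$ contains $x$. One of these cells is in $C$,
so $x\in C$.

(2) We have $g(w)=0$ if $C=G$, and $g(w)\leq\delta$ if $C=G'$.
By~\eqref{approx} and~\eqref{sandwich}, there is $y\in w+3K$ with
$f(y)\leq S_3f(w)$, and then $y\in F$. So $|y_1-w_1|\leq3.3$ and
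$|y_2-w_2|\leq3$. By~(1), the square $y+(3-\theta)Q$ avoids the open
rectangle. Its horizontal projection meets $(w_1-1,w_1+1)$, and its lower
side is below the height $w_2+1$. Hence its upper side is at height at most
$w_2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-excl}]
We work in local coordinates, which leave $H$ unchanged. Let
$u(\cdot,t)=S_tf$ and $W=[-1/2,1/2]^2$, and assume that~\eqref{triple}
holds. By the second inequality in~\eqref{sandwich}, at time $2.9$ we have
\[
u\leq\delta+\eps\ \text{ on }W,\qquad
u\leq\eps\ \text{ on }\set{\xi\in W}{\min(\xi_1,\xi_2)\leq-0.1-\eta}\;.
\]
Define
\[
r=\xi_1+\xi_2+0.2+2\eta-(2+\kappa)(t-2.9),\qquad
w=\eps+\min\bigl(\delta,(\delta+r/3)_+\bigr)\;.
\]
At time $2.9$, we have $u\leq w$ on $W$. Indeed, $w=\delta+\eps$ if
$r\geq0$, and $\min(\xi_1,\xi_2)\leq-0.1-\eta$ if $r\leq0$. Every
subgradient of $w$ in $(\xi,t)$ has the form $\lambda(1,1,-2-\kappa)$ with
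$0\leq\lambda\leq1/3$, and $H(\lambda,\lambda)=(2+\kappa)\lambda$ for these
values of $\lambda$. So $w$ is a supersolution.

We apply (V3) at the point $\xi=(2\delta,2\delta)$, between the times $2.9$
and $3$. The base of the cone has radius $0.2$ and is included in $W$. At
the vertex, $r=5\delta-\kappa/10=-3\delta$, and so $S_3f(\xi)\leq\eps$.
However, $g(\xi)=\delta=4\eps$ by~\eqref{t2}. This
contradicts~\eqref{approx}.
\end{proof}

\section{Layouts and Allocations}\label{sec-layout}
\subsection{Statement of the Reduction}
A {\em layout} is a nonempty family of horizontal and vertical segments with
integer ends, called {\em links} and {\em bases}. Links have length $9$ or
$10$. Segments meet only in the three following ways, and every end of a
link is of one of these types.
\begin{itemize}
\item A {\em bend} is the common end of two perpendicular links.
\item A {\em fork} is the common end of three links. The one which is
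perpendicular to the two others is the {\em stem}.
\item A {\em gate} is a translate of the figure formed by the base
$[0,10]\times\{0\}$ and three vertical links. The {\em left} and {\em right}
links go upward from $(0,0)$ and $(10,0)$, and the {\em lower} link goes
downward from $(2,0)$. These three points are its {\em ports}. Every base
belongs to a gate.
\end{itemize}
We always describe a gate in these coordinates. We require the following
spacing condition.
\begin{itemize}
\item[(S)] A bend, a fork, or a base is at distance at least $9$ from every
segment that it does not meet. Two disjoint links are at distance at least
$9$, unless they belong to the same gate.
\end{itemize}

\begin{definition}
An {\em allocation} assigns each link to one of its two ends, called its
{\em owner}. A gate owns the links owned by its ports. An allocation is
{\em admissible} if no bend or fork owns two perpendicular links, and no
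gate owns its three links.
\end{definition}

We associate two polyominoes to a layout. Let $\Gamma$ be the union of its
segments, and let $G=\Gamma+3Q$. A pair $(o,\sigma)$ is {\em marked} if $o$
is a bend or a fork from which links leave in the directions $\sigma_1e_1$
and $\sigma_2e_2$. In each gate, we also mark the pair $((2,0),(1,-1))$. We
obtain $G'$ by adding to $G$ the cell $o+\sigma[3,4]^2$ for each marked
pair, and the {\em ledge} $[3,7]\times[3,4]$ for each gate. Here $\sigma$
acts coordinatewise. The {\em target of the layout} is the target $g$ of
$(G,G')$.

If $o$ is an end of a link $e$, let $J(e,o)$ be the closed rectangle of the
points which are at distance at most $\eta$ from the line of $e$, and whose
projection lies on $e$ at a distance from $o$ between $0.7$ and $5$.

\begin{theorem}\label{reduction}
Let $g$ be the target of a layout.
\begin{enumerate}
\item If the layout has an admissible allocation, then $g$ is reachable.
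\item Let $f$ satisfy~\eqref{approx}. Then each link $e$ has an end $o$ such
that $J(e,o)$ meets $E=\{f\leq\eps\}$. Any allocation which assigns each link
to such an end is admissible.
\end{enumerate}
Thus, either $g$ is reachable or $\Delta(g)\geq\eps$, according to whether or
not there is an admissible allocation.
\end{theorem}

\subsection{Proof of the First Assertion}
Consider an allocation in which no gate owns its three links. Let $A$
consist of:
\begin{itemize}
\item the ends of all the links;
\item on each link, the {\em inner point} at distance $6$ from the end which
does not own it, hence at distance $3$ or $4$ from its owner;
\item in each gate, the point $(8,0)$ if the gate owns its lower link, and
the point $(4,0)$ otherwise.
\end{itemize}
Let $B$ consist of:
\begin{itemize}
\item the point $o+\sigma$, for each marked pair $(o,\sigma)$;
\item in each gate, the point $(6,1)$ if the gate owns its left link, and
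the point $(4,1)$ otherwise.
\end{itemize}
Consecutive points of $A$ on a segment are at distance at most $6$, so
$A+3Q=G$. The square $o+\sigma+3Q$ adds to $G$ exactly the cell
$o+\sigma[3,4]^2$. Each of the squares $(4,1)+3Q$ and $(6,1)+3Q$ adds to $G$
exactly the ledge. Hence~\eqref{cover} holds. The first assertion of
Theorem~\ref{reduction} follows from Proposition~\ref{suff} and from the next
lemma.

\begin{lemma}\label{lem-conflict}
Every conflict point is at distance at most $3$ from a bend or a fork which
owns two perpendicular links.
\end{lemma}

\begin{proof}
Let $x,\rho,a,a'$ be as in~\eqref{conflict}. Then
$1\leq|a_i-a'_i|\leq5$ for $i=1,2$. By~(S), the unordered pair $\{a,a'\}$ is
of one of the following kinds.
\begin{itemize}
\item[(a)] The inner points of two perpendicular links which are owned by
their common end $o$.
\item[(b)] The inner point of the left link of a gate which owns this link,
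and $(2,0)$ or $(4,0)$. We set $o=(0,0)$.
\item[(c)] The inner point of the right link of a gate which owns this link,
and $(8,0)$. We set $o=(10,0)$.
\item[(d)] The inner point of the lower link of a gate which owns this link,
and $(0,0)$. We set $o=(2,0)$. Note that $(4,0)\notin A$ in this case.
\end{itemize}
In each case, $o$ is in $A$, and it is one of the points $(a_1,a'_2)$ and
$(a'_1,a_2)$. The latter is at distance less than $\rho=d_A(x)$ from $x$, so
$o=(a_1,a'_2)$. It follows that $x=o+\rho\sigma$, where $\sigma$ points into
the quadrant spanned by $a-o$ and $a'-o$. This proves the lemma in case~(a).

We show that the other cases do not occur. Let $z=o+3\sigma$. Since
$d_B(x)<\rho$, we have $d_B(z)<3$. In cases (b), (c), and (d), the point $z$
is $(3,3)$, $(7,3)$, and $(-1,-3)$, respectively. By~(S), the points of $B$
which do not come from this gate are at distance at least $5$ from $z$. The
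point $(3,-1)$, which comes from the marked pair of the gate, is at distance
$4$ from $z$. The remaining point is $(6,1)$ in case~(b). It is $(4,1)$ in
case~(c), since the gate then owns its right and lower links, and so does not
own its left link. In both cases it is at distance $3$ from $z$. In case~(d),
it is at distance at least $5$ from $z$. This contradicts $d_B(z)<3$.
\end{proof}

\subsection{Proof of the Second Assertion}
The cells added to $G$ lie within distance $4$ of the bend, fork, or base
from which they come. Hence (S) has the following consequences.
\begin{itemize}
\item[(S1)] If a link is $[0,\ell]\times\{0\}$, up to a symmetry, then
$(3,\ell-3)\times(3,4)$ does not meet $G$.
\item[(S2)] If $(o,\sigma)$ is marked, then $o+\sigma(3,5)^2$ does not meet
$G$, and it meets $G'$ only in the cell $o+\sigma[3,4]^2$.
\item[(S3)] In a gate, $(3,7)\times(3,5)$ does not meet $G$, and it meets
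$G'$ only in the ledge.
\end{itemize}
In particular, $(o+3\sigma,\sigma)$ is an active corner for every marked pair.
In each gate, $((3,3),(1,1))$ and $((7,3),(-1,1))$ are also active corners.

{\em Links.} Let $e=[0,\ell]\times\{0\}$ be a link. By~(S1),
Lemma~\ref{lem-cover} applies to $G$ at $w=(4,3)$. It gives $y\in E$ with
$0\leq y_2\leq\eta$ and $0.7\leq y_1\leq7.3$. This point is in $J(e,o)$ for
the nearer end $o$, and
\begin{equation}\label{witness}
f(y)\leq S_3f(w),\qquad g(w)=0\;.
\end{equation}
Fix now an allocation as in the statement. If $e$ is owned by $o$, and leaves
$o$ in the direction $\sigma_1e_1$ or $\sigma_2e_2$, then a point of
$E\cap J(e,o)$ satisfies the condition on $a'$ or on $a$, respectively,
in~\eqref{triple}, for the corner $(o+3\sigma,\sigma)$.

{\em Marked pairs.} Let $(o,\sigma)$ be marked, and use the local coordinates
of $(o+3\sigma,\sigma)$. By~(S2), Lemma~\ref{lem-cover} applies to $G'$ at
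$w=(1,1)$. It gives $b\in E'$ with $-2\leq b_2\leq-2+3\eta$ and
$-2.3\leq b_1\leq4.3$. The square $b+(3-3\eta)Q$ is included in $G'$, so it
avoids $(1,2)\times(0,1)$. This forces $b_1\leq-2+3\eta$. Hence the condition
on $b$ in~\eqref{triple} is met at the corner of every marked pair. By
Lemma~\ref{lem-excl}, no bend or fork owns two perpendicular links.

{\em Gates.} Assume that a gate owns its three links. At the corner $(5,-3)$
of its marked pair, we have a point $b$, and a point $a$ provided by the lower
link. By Lemma~\ref{lem-excl},
\begin{equation}\label{gap}
\text{no $y\in E$ satisfies $|y_2|\leq\eta$ and $|y_1-5|\leq2.4$.}
\end{equation}
By~(S3), Lemma~\ref{lem-cover} applies to $G$ at $(4,3)$ and at $(6,3)$.
Together with~\eqref{gap}, it gives $y,y'\in E$ with
\[
y_2,y'_2\in[0,\eta],\qquad y_1\in[0.7,2.6],\qquad y'_1\in[7.4,9.3]\;.
\]
So $y$ and $y'$ can serve as $a'$ at the corners $(3,3)$ and $(7,3)$,
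respectively. The left and right links provide points $a$ at these two
corners. Finally, Lemma~\ref{lem-cover} applies to $G'$ at $(5,4)$, and gives
$b\in E'$ with $1\leq b_2\leq1+3\eta$ and $1.7\leq b_1\leq8.3$. This point is
at distance at most $2.3$ from $(3,3)$ or from $(7,3)$. At this corner,
Lemma~\ref{lem-excl} is contradicted. Hence the allocation is admissible.
\qed

\section{Algorithmic Issues}\label{sec-algo}
\subsection{From Formulae to Layouts}
A {\em formula} is a conjunction of clauses, each of which is a disjunction of
three literals, possibly repeated. Its {\em graph} has one vertex for each
variable and each clause, and one edge for each occurrence. A {\em planar
formula} is one whose graph is drawn in the plane without crossings. We allow
finite formulae, and {\em periodic} ones, which are obtained by lifting a
finite drawing on a torus.

We use two results of Lichtenstein~\cite{Lich}. The satisfiability of finite
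planar formulae is NP-complete. Moreover, a crossing in the drawing of a
formula can be replaced by a fixed planar gadget, with new variables and
clauses, so that the satisfying assignments of the new formula restrict
exactly to those of the old one.

\begin{lemma}\label{lem-draw}
From a finite or periodic planar formula, one can compute a finite or periodic
layout which has an admissible allocation if, and only if, the formula is
satisfiable. In a satisfying assignment obtained from an admissible
allocation, each variable is determined by the owner of one link, by a rule
which commutes with the periods. In the finite case, the computation takes
polynomial time.
\end{lemma}

\begin{proof}
Replace a variable with $k$ occurrences by $k$ variables $x_1,\dots,x_k$, one
for each occurrence, taken in the cyclic order of the drawing. Add the
two-literal clauses $\neg x_i\vee x_{i+1}$, with indices modulo $k$. This
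preserves planarity and forces the $x_i$ to be equal. Each variable now occurs
three times, twice with one sign and once with the other.

Call {\em wire} a path of links whose interior vertices are bends. Represent
each variable by a fork, whose stem corresponds to the occurrence of minority
sign. Represent a two-literal clause by a wire joining the two forks.
Represent a three-literal clause by a gate, joined by wires to the three
forks.

Given a satisfying assignment, orient each wire of a two-literal clause toward
a fork whose literal is true. Orient each wire of a gate toward its fork if the
literal is true, and toward the gate otherwise. Assign each link to its head.
A bend then owns one link, a fork only owns links of true literals, and a gate
does not own its three links. So this allocation is admissible.

Conversely, take an admissible allocation. Declare the literal of a stem to be
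true exactly when the fork owns the stem. Then every link owned by a fork
corresponds to a true literal. A wire with $m$ links has $m-1$ bends, each of
which owns at most one link. So at least one extremity of the wire owns its
link. This satisfies the two-literal clauses. A gate has a link which it does
not own, so the fork at the other extremity of this wire owns its link. This
satisfies the three-literal clauses.

It remains to place the wires so that (S) holds. Draw the graph of forks and
gates, in the plane or on the torus, with edges made of segments of slope
$\pm1$ joining points of a grid. In the finite case, such a drawing on a grid
of polynomial size can be found in polynomial time, see~\cite{Val}. Magnify it
by a large constant.

Call {\em staircase} a wire whose links go alternately in one horizontal and
one vertical direction. At a right angle of an edge, two staircases are joined
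by letting them share a link. From the three links of a fork or of a gate,
staircases can leave in three different diagonal directions. A bounded number
of right angles brings them to the directions required by the drawing. All
these patterns have bounded size and satisfy~(S). Finally, $k$ parallel links
can have any integer total length between $9k$ and $10k$. Hence the patterns at
the two ends of a long diagonal segment can be joined exactly, by a staircase
which stays at bounded distance from this segment. If the constant is large
enough, (S) holds everywhere.
\end{proof}

\subsection{Proofs of Theorems~\ref{main} and~\ref{robust}}
A {\em Wang tile} is a unit square with coloured sides. A tiling by a finite set
of such tiles places a translate of one of them on each cell, with matching
colours on common sides. We use the following results.
\begin{itemize}
\item[(T1)] It is undecidable whether a finite set of Wang tiles admits a
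tiling (Berger~\cite{Ber}).
\item[(T2)] Some finite set admits tilings, none of which has a nonzero
period. Indeed, Berger~\cite{Ber} gives a set with tilings but no doubly
periodic one, and by the pigeonhole principle a tiling with one nonzero period
yields a doubly periodic one.
\item[(T3)] Some finite set admits tilings, none of which is computable
(Myers~\cite{My}, after Hanf~\cite{Ha}).
\end{itemize}
Given a set of tiles, introduce one variable for each tile and each cell. The
conditions defining a tiling form a periodic family of clauses. Split them into
three-literal clauses by means of auxiliary variables, draw the result on a
torus, and remove the crossings. By Lemma~\ref{lem-draw}, we obtain a periodic
layout which has an admissible allocation if, and only if, there is a tiling.
Every admissible allocation determines a tiling, by a local rule which commutes
with the periods. The target $g$ of this layout is periodic and piecewise
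affine, and it can be computed from the tiles by~\eqref{target}.

\begin{proof}[Proof of Theorem~\ref{main}]
\eqref{m1} By Theorem~\ref{reduction}, $g$ is reachable if, and only if, there
is a tiling. We conclude by~(T1).

\eqref{m2} Apply Lemma~\ref{lem-draw} and Theorem~\ref{reduction} to a finite
planar formula. The polyominoes $G$ and $G'$ have polynomially many cells, so
the pieces of~\eqref{target} can be listed in polynomial time.

\eqref{m3} Take the tiles of~(T2), so that $g$ is reachable. Assume that
$S_3f=g$, and that $f$ has a period $w\neq0$. Then $w$ is a period of $g$, and
so of its zero set $G$. The boundary of $G$ has vertices, all of which are in
$\Z^2$, so $w\in\Z^2$. Hence a nonzero multiple of $w$ is a period of both $f$
and the layout. Assign each link $e$ to the lexicographically first end $o$ such
that $J(e,o)$ meets $E$. By Theorem~\ref{reduction}, this allocation is
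admissible. It has a nonzero period, and so has the corresponding tiling, a
contradiction.

\eqref{m4} Take the tiles of~(T3), and assume that $S_3f=g$ with $f$
computable. By~\eqref{witness}, for each link $e$, one of the two rectangles
$J(e,o)$ contains a point where $f\leq0$. It then contains a rational point
where $f<\eps$. Such a point is found by enumeration, and we assign $e$ to the
corresponding end. By Theorem~\ref{reduction}, this computable allocation is
admissible. It yields a computable tiling, a contradiction.

\eqref{m5} Apply Lemma~\ref{lem-draw} to the formula
$(x\vee x\vee x)\wedge(\neg x\vee\neg x\vee\neg x)$, which is not satisfiable.
The target $g$ of the layout is not reachable. By magnifying the drawing, we may
assume that a wire of the second gate has two bends at Euclidean distance more
than $2R+22$ from each other. Given a disc of radius $R$, one of them, say $o$,
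is at Euclidean distance more than $11$ from the disc.

Orient the wires as in the proof of Lemma~\ref{lem-draw}, with $x$ true, except
that the links of this wire are all oriented toward $o$. No gate then owns its
three links, and $o$ is the only bend or fork which owns two perpendicular
links. By Lemma~\ref{lem-conflict}, the conflict points lie in $o+3Q$. Since
$3\sqrt2+6<11$, Proposition~\ref{suff} gives a datum $f$ such that $S_3f=g$ on
the disc.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{robust}]
Let $\tilde\Delta$ be the defect for $\tilde H$, and let $g$ be the target
associated to a set of tiles. By~(V1),
$|\tilde\Delta(g)-\Delta(g)|\leq3\kappa/4000$. By Theorem~\ref{reduction}, we
have $\tilde\Delta(g)\leq3\kappa/4000$ if there is a tiling. Otherwise,
\[
\tilde\Delta(g)\geq\frac{\kappa}{320}-\frac{3\kappa}{4000}
=\frac{19\kappa}{8000}\;.
\]
These two bounds differ by $13\kappa/8000$, which exceeds twice $\kappa/2000$.
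An approximation of $\tilde\Delta(g)$ with error at most $\kappa/2000$ would
therefore decide whether there is a tiling, which contradicts~(T1).
\end{proof}

\end{document}
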